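# Commutators beyond $L_p$, and a counterexample to the Dosev–Johnson conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dosev, Johnson and Schechtman proved that the non-commutators on $L_p$, $1\le p<\infty$, are the operators $\lambda I+K$ with $\lambda\ne0$ and $K$ in the largest ideal. We prove a general criterion that gives this classification for $L_p$, for all separable rearrangement invariant spaces with non-trivial Boyd indices, for $L_p(L_q)$ with $1<q<\infty$, for $\ell_p(\ell_1)$ and for $C[0,1]$. We also disprove, for every $p$, the conjecture that the classification holds whenever $X\simeq(\sum X)_p$ and $\mathcal L(X)$ has a largest ideal.

## 1. Introduction

All Banach spaces are complex. We write $(\sum X)_0$ for the $c_0$-sum. Put
$$\mathcal M_X=\{T\in\mathcal L(X):\ I\ne ATB\text{ for all }A,B\in\mathcal L(X)\}.$$
This set contains every proper ideal of $\mathcal L(X)$. If it is an ideal, it is therefore the largest one, and it is closed. The Wintner–Wielandt theorem, applied in $\mathcal L(X)/\mathcal M_X$, then shows that $\lambda I+K$ is not a commutator when $\lambda\neq0$ and $K\in\mathcal M_X$. We say that $X$ has **property (BP)** if $\mathcal M_X$ is an ideal and all other operators are commutators.

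### Previous results

Property (BP) is known for the following spaces:

- $\ell_2$ (Brown–Pearcy [4]), and $c_0$ and $\ell_p$ for $1<p<\infty$ (Apostol [2]);
- $\ell_1$ (Dosev [8]) and $\ell_\infty$ (Dosev–Johnson [9]);
- $L_p$ for $1\le p<\infty$ (Dosev–Johnson–Schechtman [10]);
- $\ell_p(\ell_q)$ for $1<p,q<\infty$ (Chen–Johnson–Zheng [6]) and $\ell_1(\ell_q)$ (Zheng [20]). The corrigendum to [6] leaves $\ell_p(\ell_1)$ open;
- the Schatten classes (Cheng–Yu [7]; Huang–Sukochev–Yu [11] for the trace class).

These results support the following conjecture from [9]. It is Conjecture 1 in [10], and is stated again as Conjecture 1.2 in the 2026 paper [11].

**Conjecture.** *Suppose that $X\simeq(\sum X)_p$ for some $p\in[1,\infty]\cup\{0\}$, and that $\mathcal L(X)$ has a largest ideal $\mathcal M$. Then every non-commutator has the form $\lambda I+K$ with $\lambda\ne0$ and $K\in\mathcal M$.*

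Tarbard's space has other non-commutators [10, 19], but it does not satisfy the hypothesis $X\simeq(\sum X)_p$.

### New results

An **amplification** of $X$ is a Banach space $E$ of sequences $(x_n)_{n\ge0}$ in $X$ with the following properties.

1. It contains the finitely supported sequences, and $\|(x,0,0,\dots)\|=\|x\|$.
2. Passing to a subsequence, inserting zeros, and multiplying by a scalar sequence bounded by $1$ are contractions on $E$.
3. There is $\kappa$ such that, for each $S\in\mathcal L(X)$, the map $(x_n)\mapsto(Sx_n)$ has norm at most $\kappa\|S\|$ on $E$.

The spaces $(\sum X)_p$ are amplifications. So is $X(\ell_2)$ for a Banach lattice $X$, by Krivine's theorem [16, 1.f.14].

Let $Q_n$ be the projection of $E$ onto the coordinates with index at least $n$. Call $T\in\mathcal L(X)$ **$E$-null** if there are operators $U:E\to X$ and $V:X\to E$ with
$$VU=I_E,\qquad \|Q_nVTUQ_n\|\to0 .$$

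**Theorem A.** *Let $X$ be isomorphic to an amplification $E$ of itself.*

1. *Every $E$-null operator is a commutator.*
2. *If $\mathcal M_X$ is an ideal, every operator outside $\mathbb CI+\mathcal M_X$ is a commutator.*
3. *If every operator in $\mathcal M_X$ is $E$-null, then $X$ has (BP).*

The proof in [10] needs $T$ or $T^*$ to be small on a large subspace. Theorem A needs only a two-sided compression to be small, and it does not require an $\ell_p$-decomposition.

**Theorem B.** *The following spaces have (BP):*

- *(a) every separable rearrangement invariant space on $[0,1]$ with non-trivial Boyd indices;*
- *(b) $L_1$, and $L_p(L_q)$ for $1\le p<\infty$ and $1<q<\infty$;*
- *(c) $(\sum Y)_p$ for $p\in[1,\infty)\cup\{0\}$, where $Y$ has a subsymmetric basis;*
- *(d) $C(K)$ for every uncountable compact metric space $K$.*

Parts (a) and (b) contain the main theorem of [10]. Part (a) includes the reflexive Orlicz spaces and the Lorentz spaces $L_{p,q}$ with $1<p<\infty$ and $1\le q<\infty$. Part (c) includes $\ell_p(\ell_1)$. What is new in Theorem B is the description of the commutators; the ideal property of $\mathcal M_X$ was largely known (see, for example, [14, 15]).

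**Theorem C.** *For every $p\in[1,\infty]\cup\{0\}$ there are a space $X=(\sum X_k)_p$, with each $X_k$ finite-dimensional, and an operator $T\in\mathcal L(X)$ such that:*

1. *$X\simeq(\sum X)_p$;*
2. *$\mathcal M_X$ is the largest ideal of $\mathcal L(X)$;*
3. *$T$ is quasinilpotent, belongs to $\mathcal M_X$, and is not a commutator.*

Since $T-\lambda I$ is invertible for $\lambda\neq0$, **the conjecture is false for every $p$**. For $1<p<\infty$ the counterexample is separable and reflexive. Theorem C also shows that the hypothesis of Theorem A(3) cannot be weakened to "$\mathcal M_X$ is an ideal".

We use the following standard observation twice (cf. [9]).

**Lemma 1.** *Suppose that for each $S\in\mathcal L(X)$ the identity factors through $S$ or through $I-S$. Then $\mathcal M_X$ is an ideal.*

*Proof.* Only closure under addition needs proof. If $I=A(S_1+S_2)B$, then the identity factors through $AS_1B$ or through $I-AS_1B=AS_2B$. So $S_1$ and $S_2$ are not both in $\mathcal M_X$. ∎

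## 2. Proof of Theorem A

Solving the commutator equation with a shift goes back to [2, 8]. We use a polynomially weighted shift, which handles rows and columns together.

**Lemma 2.** *If $S\in\mathcal L(E)$ and $\|Q_nSQ_n\|\le8^{-n}$ for all $n\ge1$, then $S$ is a commutator.*

*Proof.* Put $\beta_n=(n+1)^2$ and define
$$(Ax)_n=\frac{\beta_n}{\beta_{n+1}}x_{n+1},\qquad (Cx)_0=0,\qquad (Cx)_{n+1}=\frac{\beta_{n+1}}{\beta_n}x_n .$$
Then $\|A\|\le1$, $\|C\|\le4$, $AC=I$ and $CA=Q_1$. Since $A^nSC^n=A^nQ_nSQ_nC^n$, the series $G=\sum_{n\ge0}A^nSC^n$ converges in norm. With $H=G(I-Q_1)$ we get
$$S=G-AGC=H-[A,GC].$$

The operator $H$ is a single column: $Hx=(H_kx_0)_{k\geq 0}$, where $H_k\in\mathcal L(X)$ and $\|H_k\|\le\|H\|$. Define $Z=\sum_{n\ge0}C^nHA^n$ coordinatewise, that is,
$$(Zx)_m=\sum_{n+k=m}\gamma_{nk}H_kx_n,\qquad \gamma_{nk}=\frac{\beta_{n+k}}{\beta_n\beta_k}\le\frac4{\beta_{\min(n,k)}} .$$
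To see that $Z$ is bounded, split the terms into two families.

- Fix $k$ and collect the terms with $n\ge k$. The resulting operator applies $H_k$ in each coordinate, multiplies by a scalar sequence, and shifts by $k$. Its norm is at most $4\kappa\|H\|/\beta_k$.
- Fix $n$ and collect the terms with $k>n$. The resulting operator applies $H$ to $(x_n,0,\dots)$, multiplies by a scalar sequence, and shifts by $n$. Its norm is at most $4\|H\|/\beta_n$.

Both bounds are summable, so $Z\in\mathcal L(E)$. Finally $[A,CZ]=Z-CZA=H$, and hence $S=[A,CZ-GC]$. ∎

**Proof of A(1).** Let $U,V$ witness that $T$ is $E$-null. Passing to a subsequence of the coordinates, we may assume that $\|Q_nVTUQ_n\|\le8^{-n}$ for $n\geq 1$.

We have $X\simeq\ker V\oplus E\simeq\ker V\oplus X$. Hence
$$\ker(Q_1V)=\ker V\oplus U(I-Q_1)E\simeq X.$$
Choose an isomorphism $\Phi_0$ from $(I-Q_1)E$ onto $\ker(Q_1V)$. Then $\Phi=\Phi_0(I-Q_1)+UQ_1$ is an isomorphism from $E$ onto $X$, with $\Phi Q_1=UQ_1$ and $Q_1\Phi^{-1}=Q_1V$. So Lemma 2 applies to $\Phi^{-1}T\Phi$.

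**Proof of A(2).** The simple Banach algebra $\mathcal L(X)/\mathcal M_X$ has centre $\mathbb C$, because its nonzero central elements are invertible. So an operator $T\notin\mathbb CI+\mathcal M_X$ is not central modulo $\mathcal M_X$.

Since $E\simeq X\oplus E$, we have $X\simeq X\oplus X$. Therefore idempotents generate $\mathcal L(X)$ as an algebra: the strictly triangular $2\times2$ operator matrices generate it, and each is a difference of two idempotents. Thus $[T,P]\notin\mathcal M_X$ for some idempotent $P$. After replacing $P$ by $I-P$ if necessary, $(I-P)TP\notin\mathcal M_X$.

Write $I=A(I-P)TPB$, and put $V_0=A(I-P)$ and $U=PB$. Then $V_0U=0$ and $V_0TU=I$. The operator
$$V=V_0T-(V_0T^2U)V_0$$
satisfies $VU=I$ and $VTU=0$. So $T$ is $E$-null, and (1) applies.

**Proof of A(3).** First observe:

> $(*)$ If $T-\lambda I$ is $E$-null and $\lambda\ne0$, then the identity factors through $T$.

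Indeed, for large $n$ the operator $Q_nVTUQ_n$ is invertible on $Q_nE\simeq X$.

Under the hypothesis of (3), it follows that $S\in\mathcal M_X$ implies $I-S\notin\mathcal M_X$. By Lemma 1, $\mathcal M_X$ is an ideal. Parts (1) and (2) now give (BP). ∎

## 3. Proof of Theorem B

We verify the hypothesis of Theorem A(3). In each amplification used below the finitely supported sequences are dense. Hence $\|Q_nK\|\to0$ for every compact operator $K$ on $E$.

### 3.1. Rearrangement invariant spaces, and $L_p(L_q)$ for $1<p,q<\infty$

Here $X$ is a function space on $[0,1]^d$, with $d=1$ or $d=2$ respectively, normalized so that $\|\mathbf 1\|=1$. Its dual is a function space contained in $L_1$. For $d=1$ take $E=X(\ell_2)$, which is isomorphic to $X$ by [16, 2.d.4]. For $d=2$ take $E=(\sum X)_p$.

Let $(h_j)$ be the Haar basis, or its tensor square, with $|h_j|=1_{R_j}$. We use three standard facts.

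**(H1)** The basis $(h_j)$ is unconditional in $X$. For finite sums,
$$\Big\|\sum a_jh_j\Big\|\approx\Big\|\Big(\sum|a_j|^21_{R_j}\Big)^{1/2}\Big\|$$
both in $X$ and in $X^*$. See [16, 2.c.6, 2.d.8 and the remark following it] and [5].

**(H2)** As $|A|\to0$, $\|1_A\|\to0$ in both $X$ and $X^*$. For dyadic cubes $J,J'$ of equal size, $\|1_J\|_X\|1_{J'}\|_{X^*}=|J|$.

**(H3)** Every set of positive measure contains a set $\Sigma$ of positive measure with a measurable map $\varphi:\Sigma\to[0,1]^d$ such that $|\varphi^{-1}(A)|=|\Sigma||A|$ for all measurable $A$, and $g\mapsto1_\Sigma\,(g\circ\varphi)$ is contractive on $X$ and $X^*$.

For (H3) with $d=1$, take $\varphi(s)=|\Sigma\cap[0,s]|/|\Sigma|$. For $d=2$, choose $\Sigma$ so that its nonempty sections in the inner variable have equal measure, and apply the same formula to the base and to each section.

We use block bases with random signs, in the tradition of [1, 14, 15]. Fix $T\in\mathcal L(X)$. For a dyadic cube $J$, let $g_J$ be the Haar function on $J$ that has mean zero in each variable. The functions
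$$f_n=\sum_{\operatorname{side}(J)=2^{-n}}|J|^{-1}\langle Tg_J,g_J\rangle1_J$$
are bounded by $\|T\|$. Let $f\in L_\infty$ be the weak\* limit of a subsequence.

Let $A$ be a finite union of dyadic cubes. For large $n$ put $b=\sum\varepsilon_Jg_J$, where $J\subset A$ runs over the cubes of side $2^{-n}$ and the $\varepsilon_J$ are independent random signs. Then $|b|=1_A$ and $\mathbb E\langle Tb,b\rangle=\int_Af_n$. Moreover,
$$|\langle Tg_J,g_{J'}\rangle|\le\|T\||J|,\qquad\sum_{J'}|\langle Tg_J,g_{J'}\rangle|\le\|T\|\|1_J\|_X .$$
So the variance of $\langle Tb,b\rangle$ is at most
$$2\sum_{J,J'}|\langle Tg_J,g_{J'}\rangle|^2\le2\|T\|^2\|1_{[0,2^{-n}]^d}\|_X\to0.$$
We can therefore choose such functions $b$, with $n\to\infty$, so that $\langle Tb,b\rangle\to\int_Af$. These functions tend to $0$ weak\* in $L_\infty$.

If $f=0$, put $A_j=A_j'=R_j$. Otherwise, multiply $T$ by a nonzero scalar and choose $\Sigma$ as in (H3) with $\operatorname{Re}f\ge1$ on $\Sigma$. In that case put $A_j=\varphi^{-1}(R_j)$, and let $A_j'$ be a finite union of dyadic cubes approximating $A_j$.

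Given any numbers $\eta_j>0$, choose the sets $A'_j$ and then, recursively, functions $b_j$ as above from strictly increasing generations. We can arrange that $|b_j|=1_{A_j'}$, that $\|1_{A_j'\setminus A_j}\|\le\eta_j$ in $X$ and $X^*$, and that
$$\Big|\langle Tb_i,b_j\rangle-\delta_{ij}\int_{A_j}f\Big|\le\eta_{\max(i,j)} .$$
The estimates for $i\ne j$ use that $Tb_i$ and $T^*b_i$ lie in $L_1$.

The square function of $\sum a_jb_j$ is at most
$$\Big(\sum|a_j|^21_{A_j}\Big)^{1/2}+\sum|a_j|1_{A_j'\setminus A_j}.$$
Let $\eta_j$ decrease fast enough. By (H1) and (H3), the map $U:h_j\mapsto b_j$ is then bounded in the norms of both $X$ and $X^*$. By duality, $Vx=\sum_j|R_j|^{-1}\langle x,b_j\rangle h_j$ is bounded on $X$. We obtain
$$VTU=D+K,\qquad Dh_j=\Big(|R_j|^{-1}\int_{A_j}f\Big)h_j,$$
where $K$ is nuclear and has norm as small as we wish.

If $f\ne0$, the entries of $D$ have real part at least $|\Sigma|$. So $D$ is invertible by unconditionality, and taking $K$ small gives $T\notin\mathcal M_X$. If $f=0$, then $VU=I$ and $VTU$ is compact, so $T$ is $E$-null.

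### 3.2. $L_1$ and $L_1(L_q)$

We use a theorem of Lechner, Motakis, Müller and Schlumprecht [14, §2.3 and Theorem 6.1]. For every operator $T$ on one of these spaces and every $\varepsilon>0$, there are contractions $U,V$ and a scalar $\lambda$ with $VU=I$ and $\|VTU-\lambda I\|\le\varepsilon$. If $T\in\mathcal M_X$, then necessarily $|\lambda|\le\varepsilon$.

The space $X$ is isometric to $X\oplus_1X$. Starting from $T_0=T\in\mathcal M_X$, we can therefore choose contractions $U_n:X\oplus_1X\to X$ and $V_n:X\to X\oplus_1X$ with
$$V_nU_n=I,\qquad\|V_nT_nU_n\|\le2^{-n}.$$
Here $T_{n+1}\in\mathcal M_X$ is defined as the lower right entry of $V_nT_nU_n$.

Let $E=(\sum X)_1$. On finitely supported sequences put
$$U(x_0,x_1,\dots)=U_0(x_0,U_1(x_1,\dots)).$$
Put $Vy=(x_n)$, where $y_0=y$ and $(x_n,y_{n+1})=V_ny_n$. These formulas define contractions with $VU=I_E$ and $\|Q_nVTUQ_n\|\le\|T_n\|\to0$.

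### 3.3. $X=(\sum Y)_p$ with $Y$ subsymmetric

Renorm $Y$ so that its basis is $1$-unconditional and isometrically equivalent to its subsequences. Let $e_{ij}$ be the $j$th basis vector in row $i$, meaning the $i$th copy of $Y$. Fix $T\in\mathcal L(X)$.

Enumerate the pairs $(i,k)$ so that $k$ increases for each fixed $i$. Recursively choose
$$b_{ik}=e_{ij}-e_{ij'},\qquad b_{ik}^*=e_{ij}^*,$$
with $j<j'$ larger than all indices used so far in row $i$. The finitely many numbers $b^*_{\rm new}(Tb_{\rm old})$ are as small as we wish when $j$ is large. By the Bolzano–Weierstrass theorem, we can choose $j,j'$ so that the numbers $b^*_{\rm old}(Tb_{\rm new})$ are also as small as we wish.

The operators $Ue_{ik}=b_{ik}$ and $Vx=\sum b_{ik}^*(x)e_{ik}$ are bounded, and $VU=I$. With summable errors, $VTU=D+K$, where $D$ is diagonal and $K$ is compact.

Pass to an infinite subset of each row, and then to an infinite set of rows. We may then assume that, for some $\lambda$, the entries of $D$ in row $i$ are within $2^{-i}$ of $\lambda$. Split the rows into infinitely many infinite sets, which identifies $X$ with $E=(\sum X)_p$. Then $\|Q_n(D-\lambda I+K)Q_n\|\to0$, so $T-\lambda I$ is $E$-null. If $T\in\mathcal M_X$, then $\lambda=0$ by $(*)$.

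### 3.4. $C(K)$

By Milutin's theorem we may take $X=C(\Delta)$, with $\Delta$ the Cantor set. Then $X\simeq E=(\sum X)_0$.

An operator on $X$ whose adjoint has nonseparable range is an isomorphism on a copy of $X$ [18]. Every copy of $X$ in $X$ contains a complemented copy [17]. Hence, for $T\in\mathcal M_X$, the weak\* continuous map $s\mapsto T^*\delta_s$ has norm separable range.

This map has a point $s_0$ of norm continuity. Indeed, for each $r$, countably many closed sets of the form $\{s:\|T^*\delta_s-\mu\|\le1/r\}$ cover $\Delta$. By Baire's theorem their interiors have dense union, and there is a point $s_0$ in all of these unions.

Choose disjoint nonempty clopen sets $O_n$ that avoid $s_0$ and converge to it. Identify each $C(O_n)$ with $X$. Let $U:E\to X$ be extension by zero, and let $Vg=((g-g(s_0))|_{O_n})_n$. Then $VU=I_E$ and
$$\|Q_nVT\|=\sup_{m\ge n}\ \sup_{s\in O_m}\|T^*\delta_s-T^*\delta_{s_0}\|\to0 .$$
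This completes the proof of Theorem B. ∎

## 4. Finite-dimensional spaces for the counterexample

We will make $T$ central in a quotient of $\mathcal L(X)$ in which its powers decay slowly. The Kleinecke–Shirokov identity [13] then prevents $T$ from being a commutator. Tarbard's example also uses a central radical element. The norms below, twisted by an amount that depends on the scale, are suggested by the Kalton–Peck space [12].

### 4.1. A path

Choose distinct points $z_0=0,z_1,z_2,\dots$ that are dense in $\mathbb C$. Let $\theta:[0,\infty)\to\mathbb C$ run through the segments $[z_{j-1},z_j]$, $j\geq1$, in order, the $j$th at constant speed $v_j=2^{-j-3}$. The total time is infinite because $(z_j)$ is unbounded.

Put $\gamma(a)=\int_0^a(\frac12+3|\theta'|)$. For $j<j'$ we have $v_j+v_{j'}\le3(v_j-v_{j'})$. So, away from the break points,
$$\tfrac12\le\gamma'-|\theta'|,\qquad\gamma'+|\theta'|\le\tfrac34,\qquad|\theta'(a)-\theta'(b)|\le\gamma'(a)-\gamma'(b)\quad(a<b).\tag{1}$$
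Since $\theta$ is Lipschitz and $\log(N+1)-\log N\to0$,
$$\{\theta(\log N):N\in\mathbb N\}\text{ is dense in }\mathbb C.\tag{2}$$

### 4.2. Algebras

Given $1=w_1\ge w_2\ge\dots\ge w_d>0$, put $\omega_0=1$ and $\omega_n=w_1\cdots w_n$. Let
$$\Lambda=\Lambda_d=\mathbb C[t]/(t^{d+1}),\qquad\Big\|\sum_{n=0}^d a_nt^n\Big\|=\sum_{n=0}^d|a_n|\omega_n .$$
This is a commutative Banach algebra with $\|1\|=\|t\|=1$.

For $m\ge1$ we have
$$\frac{\omega_{n+m}}{\omega_n\omega_m}=\prod_{j=1}^m\frac{w_{n+j}}{w_j}\le w_{n+1}.$$
If $g\in\Lambda$ has zero constant term, then $g^{r-1}$ involves only degrees $n\ge r-1$. So $\|g^r\|\le w_r\|g^{r-1}\|\|g\|$, and hence
$$\|g^r\|\le\omega_r\|g\|^r\quad(r\le d),\qquad g^{d+1}=0.\tag{3}$$

Define $W(0)=0$ and, for $a\ge0$,
$$W(e^{-a})=\exp(-\gamma(a)+\theta(a)t)\in\Lambda .$$
Then $W(1)=1$, and for $0<s,\sigma\le1$,
$$\|W(s)W(\sigma)^{-1}\|\le\max\{(s/\sigma)^{1/2},(s/\sigma)^{3/4}\},\tag{4}$$
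$$\|W(s)W(\sigma)W(s\sigma)^{-1}\|\le1.\tag{5}$$
Inequality (4) follows from the first two parts of (1). For (5), integrate the third part at the points $u$ and $u+b$, over $0\le u\le a$. This gives
$$|\theta(a)+\theta(b)-\theta(a+b)|\le\gamma(a)+\gamma(b)-\gamma(a+b).$$

Put $\Omega_N=NW(1/N)$. It is a positive multiple of $\exp(\theta(\log N)t)$.

### 4.3. Norms

Let $F(\Lambda,m)$ be $\Lambda^m$ with the norm
$$\|x\|=\sup\Big\{\sum_{i=1}^m\|W(s_i)x_i\|:\ s_i\ge0,\ \sum_is_i\le1\Big\}.$$
Permutations, sign changes and padding by zeros are isometries. Coordinate projections are contractions, and each single coordinate is an isometric copy of $\Lambda$. Multiplication by $\lambda\in\Lambda$ has norm $\|\lambda\|$.

By (4), $\|W(s)\xi\|\le(1+Ns)\|W(1/N)\xi\|$ for $\xi\in\Lambda$. So a constant vector of length $N$ satisfies
$$N^{1/4}\|\xi\|\le\|\Omega_N\xi\|\le\|(\xi,\dots,\xi)\|\le2\|\Omega_N\xi\|\le2N^{1/2}\|\xi\|.\tag{6}$$

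**Lemma 3.** *For $x^1,\dots,x^N\in F(\Lambda,m)$ and independent random signs $\varepsilon_l$,*
$$\Big(\frac1N\sum_l\|\Omega_Nx^l\|^2\Big)^{1/2}\le4\,\mathbb E\Big\|\sum_l\varepsilon_lx^l\Big\|.$$

*Proof.* We first show that, for positive numbers $\rho_l$ with sum $1$,
$$\sum_l\|W(\rho_l)x^l\|\le2\,\mathbb E\Big\|\sum_l\varepsilon_lx^l\Big\|.\tag{7}$$
For each $l$ take $s^l_i\ge0$ with $\sum_is_i^l\le1$. Put $\sigma_i=\sum_l\rho_ls_i^l$, so that $\sum_i\sigma_i\le1$.

As a normed space, $\Lambda$ is isometric to $\ell_1^{d+1}$. By the inequalities of Minkowski and Khintchine, $(\sum\|\xi_l\|^2)^{1/2}\le2\,\mathbb E\|\sum\varepsilon_l\xi_l\|$ in $\Lambda$. If $\sigma_i>0$, then (5), (4) and Cauchy–Schwarz give
$$\begin{aligned}\sum_l\|W(s_i^l)W(\rho_l)x_i^l\|&\le\sum_l\Big(\frac{\rho_ls_i^l}{\sigma_i}\Big)^{1/2}\|W(\sigma_i)x_i^l\|\\&\le\Big(\sum_l\|W(\sigma_i)x_i^l\|^2\Big)^{1/2}\le2\,\mathbb E\Big\|W(\sigma_i)\sum_l\varepsilon_lx_i^l\Big\|.\end{aligned}$$
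If $\sigma_i=0$, the left side vanishes. Summing over $i$ and taking the supremum over the $s^l_i$ proves (7).

Now let $c_l\ge0$ with $\sum c_l^2=N$, and put $\rho_l=(1+c_l^2)/(2N)$. By (4),
$$c_l\|W(1/N)W(\rho_l)^{-1}\|\le2^{1/4}c_l\Big(\frac2{1+c_l^2}\Big)^{1/2}\le2 .$$
So (7) gives $\sum_lc_l\|W(1/N)x^l\|\le4\,\mathbb E\|\sum\varepsilon_lx^l\|$. Taking the supremum over $(c_l)$ proves the lemma. ∎

**Lemma 4.** *Fix $\Lambda$, a finite-dimensional normed space $Y$, $m\in\mathbb N$ and $K,\varepsilon>0$. There is $M>m$ with the following property. Put $F=F(\Lambda,M)$, and let*
$$S:F\to F,\qquad S':F\to Y,\qquad S'':Y\to F$$
*be linear maps of norm at most $K$. Then there are $\lambda\in\Lambda$ and a set of $m$ coordinates, with inclusion $J:F(\Lambda,m)\to F$ and restriction $\Pi:F\to F(\Lambda,m)$, such that*
$$\|\Pi SJ-\lambda\|<\varepsilon,\qquad\|S'J\|<\varepsilon,\qquad\|\Pi S''\|<\varepsilon .$$

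*Proof.* Suppose that there is a counterexample for every $M>m$. The matrix entries $S_{ij}$, $S_i'$, $S_i''$ lie in fixed compact subsets of $\mathcal L(\Lambda)$, $\mathcal L(\Lambda,Y)$, $\mathcal L(Y,\Lambda)$.

By the finite Ramsey theorem and compactness, along a sequence of these counterexamples there are sets of coordinates, of size tending to infinity, on which
$$S_{ii}\to D,\quad S_{ij}\to D_+,\quad S_{ji}\to D_-\quad(i<j),\qquad S_i'\to D',\quad S_i''\to D''$$
uniformly. For every $N$, the limiting matrices on $N$ coordinates define operators of norm at most $K$.

We test them using (6). For $\xi\in\Lambda$ and $y\in Y$,
$$N\|D'\xi\|\le2KN^{1/2}\|\xi\|,\qquad N^{1/4}\|D''y\|\le K\|y\|.$$
Next take two consecutive blocks of $N$ coordinates. Put a constant vector on one block and restrict its image to the other. This gives
$$N^{5/4}\|D_\pm\xi\|\le2KN^{1/2}\|\xi\|.$$
Since $N$ is arbitrary, $D'$, $D''$, $D_+$ and $D_-$ all vanish.

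Now (6) gives $\|\Omega_ND\xi\|\le2K\|\Omega_N\xi\|$. By (2), the entire function $z\mapsto e^{zt}De^{-zt}\in\mathcal L(\Lambda)$ is bounded by $2K$. By Liouville's theorem it is constant, so $D$ commutes with multiplication by $t$. Thus $D$ is multiplication by $\lambda=D(1)$.

Far enough along our sequence, any $m$ of the selected coordinates therefore satisfy the conclusion. This is a contradiction. ∎

## 5. Proof of Theorem C

### 5.1. The space

If $1\le p\le2$, put $q=p$. If $2<p<\infty$, let $q$ be the conjugate exponent. If $p\in\{0,\infty\}$, put $q=1$. In all cases $1\le q\le2$.

We define spaces $F_k=F(\Lambda_{d_k},m_k)$ recursively, starting with $d_1=m_1=w_1=1$. Given $F_1,\dots,F_k$, put
$$d_{k+1}=d_k+km_k,\qquad w_j=1/m_k\quad(d_k<j\le d_{k+1}).$$
Let $m_{k+1}>m_k$ be given by Lemma 4 for
$$\Lambda=\Lambda_{d_{k+1}},\qquad Y=(F_1\oplus\dots\oplus F_k)_q,\qquad m=m_k,\qquad K=k,\qquad\varepsilon=2^{-k}.$$

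The sequence $(w_j)$ decreases to $0$. For $n=d_{k+1}$ we have $n\omega_n^{1/n}\ge n/m_k\ge k$. Hence
$$\omega_n^{1/n}\to0,\qquad\sup_nn\,\omega_n^{1/n}=\infty.\tag{8}$$

Put $X_k=F_k$ if $1\le p\le2$, and $X_k=F_k^*$ otherwise. Define
$$X=\Big(\sum X_k\Big)_p,\qquad Z=\Big(\sum F_k\Big)_q .$$
Thus $X$ is $Z$, or $Z^*$, or (for $p=0$) a predual of $Z$.

Let $T$ act on each $X_k$ as multiplication by $t$, or as its adjoint. Then $\|T^n\|\le\omega_n$, so $T$ is quasinilpotent.

### 5.2. The isomorphism $X\simeq(\sum X)_p$

**Lemma 5.** *For $n\le k$ there are maps*
$$\iota:F_n\to F(\Lambda_{d_{k+1}},m_k),\qquad\pi:F(\Lambda_{d_{k+1}},m_k)\to F_n$$
*with $\pi\iota=I$, $\|\pi\|\le1$ and $\|\iota\|\le2$.*

*Proof.* Let $\pi$ keep the first $m_n$ coordinates and reduce them modulo $t^{d_n+1}$. This is a contraction. Let $\iota$ regard polynomials of degree at most $d_n$ as elements of the larger algebra, and pad by zeros. Then $\pi\iota=I$.

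Let $\deg\xi\le d_n$. If $a\le d_n<a+j$, then $\omega_{a+j}/\omega_a\le w_{d_n+1}=1/m_n$. So for every $j$, the part of $t^j\xi$ of degree greater than $d_n$ has norm at most $\|\xi\|/m_n$. Expanding the exponential and using $|\theta|\le\gamma$, we get the same bound for the corresponding part of $W(s)\xi$. The remaining part is $W(s)\xi$ computed in $\Lambda_{d_n}$. Therefore
$$\|\iota x\|\le\|x\|+\frac1{m_n}\sum_{i\le m_n}\|x_i\|\le2\|x\|.\qquad∎$$

So the identity of $X_n$ factors through every $X_k$ with $k>n$, with constant $2$. Assigning distinct indices $k>n$ to infinitely many copies of each $X_n$, we see that $X$ contains a complemented copy of $\widetilde X=(\sum X)_p$. Write $X\simeq\widetilde X\oplus X'$. Pełczyński's argument gives
$$X\simeq\widetilde X\oplus\widetilde X\oplus X'\simeq\widetilde X\oplus X\simeq\widetilde X .$$

### 5.3. The largest ideal

Fix $S\in\mathcal L(X)$. By Lemma 1 it suffices to factor the identity through $S$ or $I-S$. We follow Bourgain's localization method [3]. Write $P_k$, $P_{\le k}$ and so on for the coordinate projections of $X$.

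**Local step.** For $k\ge\|S\|$, apply Lemma 4 to the blocks
$$P_{k+1}SP_{k+1},\qquad P_{\le k}SP_{k+1},\qquad P_{k+1}SP_{\le k}.$$
If $X_k=F_k^*$, apply it to their adjoints instead, and take adjoints again at the end of this step.

We obtain elements $\lambda_k\in\Lambda_{d_{k+1}}$. Replacing $S$ by $I-S$ replaces $\lambda_k$ by $1-\lambda_k$, and changes only the sign of the off-diagonal blocks. So we may assume that the constant term of $\lambda_k$ has modulus at least $1/2$ for all $k$ in an infinite set $\mathcal K$.

We have $\|\lambda_k\|\le\|S\|+1$. The Neumann series, (3) and (8) give
$$\|\lambda_k^{-1}\|\le\Gamma:=2\sum_{r\ge0}\omega_r(2\|S\|+2)^r<\infty\qquad(k\in\mathcal K).$$
Discard the finitely many $k$ with $2^{-k}\Gamma>1/2$. The compression $\Pi SJ$ from Lemma 4 is then invertible, with inverse of norm at most $2\Gamma$.

Now use the maps $J\iota$ and $\pi(\Pi SJ)^{-1}\Pi$, and put $C=2\Gamma$. For $k\in\mathcal K$ and $n\le k$ we obtain $U:X_n\to X_{k+1}$ and $V:X_{k+1}\to X_n$, both of norm at most $C$, with
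$$VP_{k+1}SU=I,\qquad\|P_{\le k}SU\|\le C2^{-k},\qquad\|VP_{k+1}SP_{\le k}\|\le C2^{-k}.\tag{9}$$

**Global step.** Choose $k_1<k_2<\cdots$ in $\mathcal K$ with $4C^22^{-k_1}<1$. Let $U_n,V_n$ satisfy (9) for the pair $(n,k_n)$.

Let $\mathbf Ux$ have entry $U_nx_n$ at position $k_n+1$ and zeros elsewhere. Let $\mathbf Vy=(V_ny_{k_n+1})_n$. Both operators have norm at most $C$. By (9), the operator $B=\mathbf VS\mathbf U$ satisfies
$$P_nBP_n=P_n,\qquad\|P_nBP_{<n}\|\le C^22^{-k_n},\qquad\|P_{<n}BP_n\|\le C^22^{-k_n}.$$

If $p\ne\infty$, the finitely supported vectors are dense. So $B-I=\sum_n(P_nBP_{<n}+P_{<n}BP_n)$, and $\|B-I\|<1$.

If $p=\infty$, we choose the $k_n$ more carefully. For a functional on an $\ell_\infty$-sum, the norms of its restrictions to disjoint sets of coordinates are summable. After choosing $k_n$, split the remaining candidates in $\mathcal K$ into infinitely many infinite sets. Since $P_{k_n+1}S$ has finite rank, for one of these sets $\mathcal K'$ it has norm at most $2^{-k_n}$ on vectors supported in $\mathcal K'+1$. Choose all later indices from $\mathcal K'$. Then also $\|P_nBP_{>n}\|\le C^22^{-k_n}$, and so
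$$\|B-I\|=\sup_n\|P_n(B-I)\|<1.$$

In both cases $B$ is invertible, so the identity factors through $S$. Thus $\mathcal M_X$ is the largest ideal.

### 5.4. The operator $T$ is in $\mathcal M_X$ and is not a commutator

Let $\tau\in\mathcal L(Z^{**})$ be the second adjoint of multiplication by $t$ on $Z$. In every case $\tau$ is an iterated adjoint of $T$. So it suffices to show that $\tau$ is not a commutator and that the identity of $Z^{**}$ does not factor through $\tau$.

Now write $\Omega_N=Ne^{-\gamma(\log N)}\exp(\theta(\log N)\tau)$. Since $q\le2$, Lemma 3 and Jensen's inequality give
$$\frac1N\sum_l\|\Omega_Nx^l\|^q\le4^q\,\mathbb E\Big\|\sum_l\varepsilon_lx^l\Big\|^q$$
in each $F_k$. Summing over $k$ gives the same inequality in $Z$. In particular,
$$\frac1N\sum_{l=1}^N\|\Omega_Nx^l\|\le4\max_\pm\Big\|\sum_{l=1}^N\pm x^l\Big\|.\tag{10}$$

Inequality (10) also holds in $Z^{**}$. Indeed, $Z^N$ with the norm $\max_\pm\|\sum\pm x^l\|$ embeds isometrically in $\ell_\infty^{2^N}(Z)$. Its bidual is therefore $(Z^{**})^N$ with the same formula for the norm, and we may take second adjoints in (10).

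Let $v_{k,i}\in F_k\subset Z^{**}$ have entry $1$ in coordinate $i$ and zeros elsewhere. Define a seminorm on $\mathcal L(Z^{**})$ by
$$\nu(S)=\limsup_{k\to\infty}\frac1{m_k}\sum_{i=1}^{m_k}\|Sv_{k,i}\|.$$
It satisfies
$$\nu(S)\le\|S\|,\qquad\nu(RS)\le\|R\|\nu(S),\qquad\nu(\tau^n)=\omega_n.\tag{11}$$

**Claim.** *$\nu([\tau,S])=0$ for every $S\in\mathcal L(Z^{**})$.*

Let $L\subset\{1,\dots,m_k\}$ have $N$ elements. By (6), $\|\sum_{i\in L}\pm\Omega_N^{-1}v_{k,i}\|\le2$ for all signs. Applying (10) to the vectors $S\Omega_N^{-1}v_{k,i}$ gives
$$\frac1N\sum_{i\in L}\|\Omega_NS\Omega_N^{-1}v_{k,i}\|\le8\|S\|.$$
Average over all such $L$ and let $k\to\infty$. We get $\nu(\Omega_NS\Omega_N^{-1})\le8\|S\|$ for every $N$. By (2) and continuity,
$$\nu(e^{z\tau}Se^{-z\tau})\le8\|S\|\qquad(z\in\mathbb C).$$

Let $\psi$ be a linear functional with $|\psi|\le\nu$. It is norm continuous, so $z\mapsto\psi(e^{z\tau}Se^{-z\tau})$ is a bounded entire function. Its derivative at $0$, which is $\psi([\tau,S])$, therefore vanishes. The Hahn–Banach theorem proves the claim.

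Let $\mathcal J$ be the linear span of the operators $R[\tau,S]$. It is a two-sided ideal, because
$$[\tau,S]S'=[\tau,SS']-S[\tau,S'].$$
By the claim and (11), $\nu$ vanishes on $\mathcal J$. By construction, $\tau$ is central modulo $\mathcal J$.

Suppose that $\tau=[A,B]$. Modulo $\mathcal J$ we have $[A,B^n]\equiv n\tau B^{n-1}$ and $[A,\tau]\equiv0$. This gives the Kleinecke–Shirokov identity
$$(\operatorname{ad}A)^n(B^n)\equiv n!\,\tau^n\pmod{\mathcal J}.$$
Applying $\nu$, we obtain $n!\,\omega_n\le(2\|A\|\|B\|)^n$. Hence $n\,\omega_n^{1/n}\le2e\|A\|\|B\|$ for all $n$, which contradicts (8). So $T$ is not a commutator.

Finally, suppose that $I=A\tau B$. Then $I\equiv(AB)^n\tau^n$ modulo $\mathcal J$, so $1\le\|AB\|^n\omega_n$ for all $n$. This also contradicts (8). So $T\in\mathcal M_X$, and Theorem C is proved. ∎

## References

1. D. Alspach, P. Enflo, E. Odell, *On the structure of separable $\mathcal L_p$ spaces $(1<p<\infty)$*, Studia Math. 60 (1977).
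2. C. Apostol, *Commutators on $\ell^p$-spaces*, Rev. Roumaine Math. Pures Appl. 17 (1972); *Commutators on $c_0$-spaces and on $\ell^\infty$-spaces*, ibid. 18 (1973).
3. J. Bourgain, *On the primarity of $H^\infty$-spaces*, Israel J. Math. 45 (1983).
4. A. Brown, C. Pearcy, *Structure of commutators of operators*, Ann. of Math. 82 (1965).
5. M. Capon, *Primarité de $L^p(L^r)$, $1<p,r<\infty$*, Israel J. Math. 42 (1982).
6. D. Chen, W. B. Johnson, B. Zheng, *Commutators on $(\sum\ell_q)_p$*, Studia Math. 206 (2011), 175–190, and the authors' *Corrigendum to Theorem 2.10*.
7. L. Cheng, Z. Yu, *Representation of commutators on Schatten $p$-classes*, J. Noncommut. Geom. 18 (2024), 741–770.
8. D. Dosev, *Commutators on $\ell_1$*, J. Funct. Anal. 256 (2009).
9. D. Dosev, W. B. Johnson, *Commutators on $\ell_\infty$*, Bull. Lond. Math. Soc. 42 (2010).
10. D. Dosev, W. B. Johnson, G. Schechtman, *Commutators on $L_p$, $1\le p<\infty$*, J. Amer. Math. Soc. 26 (2013); arXiv:1102.0137.
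11. J. Huang, F. Sukochev, Z. Yu, *Arazy-type decomposition theorem for bounded linear operators and commutators on the trace class*, arXiv:2602.09579.
12. N. J. Kalton, N. T. Peck, *Twisted sums of sequence spaces and the three space problem*, Trans. Amer. Math. Soc. 255 (1979).
13. D. C. Kleinecke, *On operator commutators*, Proc. Amer. Math. Soc. 8 (1957).
14. R. Lechner, P. Motakis, P. F. X. Müller, Th. Schlumprecht, *The space $L_1(L_p)$ is primary for $1<p<\infty$*, Forum Math. Sigma 10 (2022); arXiv:2102.10088.
15. R. Lechner, T. Speckhofer, *Factorization in Haar system Hardy spaces*, arXiv:2310.10572.
16. J. Lindenstrauss, L. Tzafriri, *Classical Banach Spaces II*, Springer, 1979.
17. A. Pełczyński, *On $C(S)$-subspaces of separable Banach spaces*, Studia Math. 31 (1968).
18. H. P. Rosenthal, *On factors of $C([0,1])$ with non-separable dual*, Israel J. Math. 13 (1972).
19. M. Tarbard, *Operators on Banach spaces of Bourgain–Delbaen type*, arXiv:1309.7469.
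20. B. Zheng, *Commutators on $(\sum\ell_q)_{\ell_1}$*, J. Math. Anal. Appl. 413 (2014), 284–290.
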